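\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\x}{\mathbf x}
\newcommand{\z}{\mathbf z}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

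\begin{document}

\title[Glaz's conjecture]{Glaz's conjecture and the Cohen--Macaulay property\\ for non-Noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glaz conjectured in 1992 that the invariant ring $R^G$ of a coherent regular ring $R$ is Cohen--Macaulay if $R$ is module-finite over $R^G$ and has $R^G$ as a direct summand. We prove this for Cohen--Macaulayness in the sense of Hamilton and Marley. The finiteness hypothesis cannot be dropped, whatever definition is used: every Noetherian normal domain containing $\Q$ is an invariant ring and a direct summand of a coherent regular domain. We also show that a polynomial ring over a coherent regular local domain need not be Cohen--Macaulay in the sense of Hamilton and Marley. This answers a question of Ando, and it shows that no strengthening of their definition meets the requirements of Glaz and Hamilton. Finally, we show that a local cohomology criterion does meet all these requirements.
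\end{abstract}

\maketitle

\section{Introduction}

All rings are commutative, and local rings need not be Noetherian. Following Bertin \cite{Be}, a ring is \emph{regular} if every finitely generated ideal has finite projective dimension. Glaz \cite{G2,G3} and Hamilton \cite{Ha} asked for a notion of Cohen--Macaulay (CM) ring with the following properties; see \cite[\S1]{AT}.
\begin{itemize}
\item[(G1)] For Noetherian rings it is the usual notion.
\item[(G2)] Coherent regular rings are CM.
\item[(G3)] (\emph{Glaz's conjecture.}) Let $G$ be a group of automorphisms of a coherent regular ring $R$. If $R$ is a finitely generated $R^G$-module and there is an $R^G$-linear retraction $R\to R^G$, then $R^G$ is CM.
\item[(H1)] $A$ is CM if and only if $A[X]$ is CM.
\item[(H2)] $A$ is CM if and only if $A_\p$ is CM for every prime $\p$.
\end{itemize}
For Noetherian rings, (G3) is a theorem of Hochster and Eagon \cite{HE}.

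The standard candidate is due to Hamilton and Marley \cite{HM}. A sequence $\x=x_1,\dots,x_n$ in $A$ is a \emph{parameter sequence} if it is weakly proregular (see \S2), $(\x)\ne A$, and the \v Cech cohomology $H^n_\x(A)_\p$ is nonzero for every prime $\p\supseteq(\x)$. It is a \emph{strong} parameter sequence if all its initial segments are parameter sequences. The ring $A$ is \emph{HMCM} if every strong parameter sequence is a regular sequence.

\subsection*{Previous results}
Hamilton and Marley proved (G1), (G2) and the ``if'' parts of (H1) and (H2) for HMCM rings. They proved (G3) when $\dim R\le2$ and $G$ is finite of order invertible in $R$ \cite[Corollary 4.15]{HM}. Asgharzadeh and Tousi \cite[Theorem 1.2]{AT} obtained (G3) for finite groups of invertible order in all dimensions, but for a modified definition.

Polynomial rings are known to be HMCM over finite-dimensional Pr\"ufer domains \cite{KW}, and more generally over stably coherent rings of finite weak global dimension \cite{A1}. On the other hand, Ando \cite{A1} showed by iterated idealizations that (H1) and (H2) fail for HMCM rings, and he left both open for coherent rings. The cohomologically CM rings of \cite{A2} satisfy (G1) and (H2), but not (G2).

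\subsection*{New results}
Our first theorem proves Glaz's conjecture for the original definition of Hamilton and Marley. No group is needed.

\begin{main}\label{A}
Let $A\subseteq R$ be rings. Suppose that $R$ is coherent and regular, that $R$ is a finitely generated $A$-module, and that there is an $A$-linear retraction $R\to A$.
\begin{enumerate}
\item For every prime $\p$ of $A$ and every weakly proregular sequence $\x$ in $A_\p$, we have $H^i_\x(A_\p)=0$ for $i>\depth A_\p$.
\item The ring $A$ and all its localizations are HMCM.
\end{enumerate}
\end{main}

The difficulty is that weak proregularity is known only on $A$, whereas regularity is known only for $R$. We prove that weak proregularity ascends by showing that $\RHom_A(R,A)$ behaves like a complex of finite free $R$-modules starting in degree zero.

One might hope to repair (H1) and (H2) by restricting to coherent rings, or by requiring all polynomial extensions to be locally HMCM. Neither approach works.

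\begin{main}\label{B}
\leavevmode
\begin{enumerate}
\item For every field $k$ there is a coherent regular local domain $R\supseteq k$ such that $R[X]$ is not HMCM. Hence no subclass of the HMCM rings satisfies both \textup{(G2)} and \textup{(H1)}.
\item There is a coherent local HMCM ring with a localization that is not HMCM.
\end{enumerate}
\end{main}

This settles both questions left open in \cite{A1}. In the example for (1), a parameter sequence fails to be regular only at primes that are not minimal over it. This suggests the following definition.

\begin{defi}
A local ring $(A,\m)$ is \emph{tame} if $\m=\sqrt{(\x)}$ for some weakly proregular sequence $\x$. The modules $H^i_\x(A)$ are then independent of $\x$, and we call them the local cohomology of $A$. A ring is \emph{$\Gamma$-Cohen--Macaulay} if the local cohomology of each of its tame local rings is concentrated in a single degree.
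\end{defi}

\begin{main}\label{C}
The $\Gamma$-Cohen--Macaulay rings satisfy \textup{(G1)}, \textup{(G2)}, \textup{(G3)}, \textup{(H1)} and \textup{(H2)}. The property also ascends along smooth maps and descends along faithfully flat maps.
\end{main}

The five requirements do not determine a class, and they can be met artificially, for instance by constraining only those local rings that happen to be Noetherian. The content of Theorem~\ref{C} is that one may impose the classical local cohomology criterion at every tame local ring.

Finally, one may ask for an analogue of the Hochster--Roberts theorem, that is, for (G3) without the finiteness hypothesis. In characteristic zero this fails completely.

\begin{main}\label{D}
Let $A$ be a Krull domain containing $\Q$, for example a Noetherian normal domain containing $\Q$. There are a coherent regular domain $R\supseteq A$ of weak global dimension at most $2$, a group $G$ of automorphisms of $R$ with $R^G=A$, and an $A$-linear retraction $R\to A$.
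\end{main}

So the finiteness hypothesis in (G3) is necessary for every notion satisfying (G1). It also follows that a coherent regular ring need not be a filtered colimit of Noetherian regular rings (Corollary~\ref{consequences}). In characteristic $p$, by contrast, excellent pure subrings of coherent regular domains are CM (Proposition~\ref{charp}).

\section{Preliminaries}

Complexes are indexed cohomologically, and $D^{\ge b}$ denotes the complexes with no cohomology in degrees below $b$. Let $\x=x_1,\dots,x_n$, $I=(\x)$ and $\x^t=x_1^t,\dots,x_n^t$. The Koszul complex $K(\x;M)$ lies in degrees $[-n,0]$, and $H_j(\x;M)$ is its cohomology in degree $-j$. The complex $K^\bullet(\x;M)=\Hom_A(K(\x;A),M)$ and the \v Cech complex $\check C(\x;M)$ lie in degrees $[0,n]$. The cohomology $H^i_\x(M)$ of the latter depends only on $\sqrt I$ and commutes with flat base change.

\subsection*{Grade}
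We use polynomial grade. By \cite[Proposition 2.7]{HM} it is given by
\[
\grade(I,M)=\inf\{i: H^i(K^\bullet(\x;M))\ne0\}=\inf\{i:H^i_\x(M)\neq0\}.
\]
It is monotone in $I$, and $\grade(I,A)\le n$ if $I\neq A$. For a local ring $(A,\m)$, $\depth A$ is the supremum of $\grade(I,A)$ over the finitely generated ideals $I\subseteq\m$.

If $IL=0$, then $\RHom_A(L,M_f)=0$ for all $f\in I$. Hence $\RHom_A(L,M)\simeq\RHom_A(L,\check C(\x;M))$, and so
\begin{equation}\label{ext}
\Ext^i_A(L,M)=0\qquad\text{if $IL=0$ and $i<\grade(I,M)$.}
\end{equation}

\subsection*{Weak proregularity}
An inverse system $(L_t)_{t\geq1}$ is \emph{pro-zero} if for each $t$ some transition map $L_{t'}\to L_t$ is zero. Pro-zero systems are closed under subquotients, extensions and additive covariant functors. The sequence $\x$ is \emph{weakly proregular} if $(H_j(\x^t;A))_t$ is pro-zero for all $j>0$. In that case, by \cite[Theorem 3.2]{Sc},
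\begin{equation}\label{schenzel}
H^i_\x(M)\cong\varinjlim_t\Ext^i_A(A/I^t,M).
\end{equation}
Weak proregularity depends only on $\sqrt I$. It ascends along flat maps, descends along faithfully flat maps, and is automatic in Noetherian rings \cite[\S2]{HM}.

\subsection*{Coherent regular rings}
Localizations of coherent regular rings are coherent regular. A coherent regular local ring $(R,\n)$ is an integrally closed domain, and every finitely presented $R$-module $M$ has a finite free resolution; see \cite{Be} and \cite[\S6.2]{G1}. The Auslander--Buchsbaum formula \cite[Chapter 6, Theorem 2]{No} gives
\begin{equation}\label{AB}
\operatorname{pd}_RM\le\depth R.
\end{equation}
A bounded complex of $R$-modules with finitely presented cohomology is perfect. It is therefore quasi-isomorphic to a \emph{minimal} complex, that is, a bounded complex of finite free modules whose differentials have entries in $\n$.

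\begin{lem}\label{fibre}
Let $(A,\m)\to(B,\n)$ be a flat local map with $\n=\sqrt{\m B}$. Then $\depth A=\depth B$. Moreover $A$ is tame if and only if $B$ is, and in that case their local cohomology is nonzero in the same degrees.
\end{lem}

\begin{proof}
Every finitely generated ideal in $\n$ has a power contained in $IB$ for some finitely generated $I\subseteq\m$. Also $\sqrt I=\m$ if and only if $\sqrt{IB}=\n$, because $\Spec B\to\Spec A$ is surjective. All the assertions now follow from faithful flatness.
\end{proof}

\begin{lem}\label{etale}
If $R$ is coherent regular, then so is every filtered colimit $R'$ of \'etale $R$-algebras.
\end{lem}

\begin{proof}
First let $R'=C_g$ be standard \'etale, where $C=R[T]/(f)$ with $f$ monic. The ring $C$ is finite free over $R$, so $C$ and $R'$ are coherent. A finitely presented $R'$-module has the form $M=N_g$, where $N$ is finitely presented over $C$ and hence over $R$. So $M$ has finite flat dimension over $R$. Since $R'$ is a direct factor of $R'\otimes_RR'$, the $R'$-module $M$ is a summand of $R'\otimes_RM$. Thus $M$ has finite flat dimension over $R'$, and by coherence it has finite projective dimension.

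An \'etale algebra is covered by finitely many standard \'etale principal open sets, so it is coherent regular. In a filtered colimit of \'etale algebras the transition maps are flat. Every finitely generated ideal of the colimit therefore comes from a finite stage, together with a finite resolution by finitely generated projective modules.
\end{proof}

\section{Proof of Glaz's conjecture}

The following lemma is an explicit form of Gruson's d\'evissage for faithful modules (see \cite{Va}).

\begin{lem}\label{gruson}
Let $R$ be a ring, let $r\geq1$, and let $\partial\colon R^r\to R^s$ be a matrix all of whose $r\times r$ minors vanish. Let $(L_t)$ be an inverse system of $R$-modules, and put $Z_t=\ker(\partial\colon L_t^r\to L_t^s)$. If $(Z_t)$ is pro-zero, then so is $(L_t)$.
\end{lem}

\begin{proof}
Let $I_j$ be the ideal of $j\times j$ minors, so that $I_0=R$ and $I_r=0$. Given $t$, choose $t'$ such that $Z_{t'}\to Z_t$ is zero. We claim that, for $0\le j<r$, the transition map sends $(0:_{L_{t'}}I_{j+1})$ into $(0:_{L_t}I_j)$.

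Let $\delta$ be a $j\times j$ minor, with $\delta=1$ if $j=0$. Add one column to the submatrix defining $\delta$. The signed maximal minors of the resulting $j\times(j+1)$ matrix, extended by zeros, form a vector $v\in R^r$. One coordinate of $v$ is $\pm\delta$, and all coordinates of $\partial v$ lie in $I_{j+1}$ by Laplace expansion. If $\ell\in L_{t'}$ is killed by $I_{j+1}$, then $v\ell\in Z_{t'}$. Hence $\delta\ell$ maps to zero in $L_t$, which proves the claim.

A composite of $r$ such transition maps sends $(0:I_r)$, which is the whole module, into $(0:I_0)=0$.
\end{proof}

\begin{prop}\label{ascent}
Let $(A,\m)\subseteq(R,\n)$ be local rings satisfying the hypotheses of Theorem~\ref{A}, and suppose that $e=\depth A$ is finite. Then $\depth R=e$, and every weakly proregular sequence $\x=x_1,\dots,x_n$ on $A$ is weakly proregular on $R$.
\end{prop}

\begin{proof}
Let $\rho\colon R\to A$ be the retraction.

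\emph{Step 1: finiteness.} Let $a_1,\dots,a_m\in A$. Their module of relations over $R$ is finitely generated over $R$, hence over $A$, and $\rho$ maps it onto their module of relations over $A$. So $A$ is a coherent domain. The finitely generated torsion-free $A$-module $R$ embeds in a finite free module, so it is finitely presented. Therefore the complex of $R$-modules
\[
W=\RHom_A(R,A)\in D^{\ge0}
\]
has cohomology modules that are finitely presented over $A$, and hence over $R$.

Let $P$ be a minimal complex representing the truncation $\tau^{\le e+n}W$. There is a chain map $P\to W$ whose cone lies in $D^{\ge e+n+1}$. Let $a$ be the least integer with $P^a\ne0$, and let $\partial\colon P^a\to P^{a+1}$ be the differential. Since $H^0(P)=\Hom_A(R,A)$ contains $\rho\ne0$, we have $a\le0$.

\emph{Step 2: $a=0$ and $\depth R=e$.} As $\n=\sqrt{\m R}$, the depth of $R$ is the supremum of $\grade(I,R)$ over the finitely generated ideals $I\subseteq\m$. As $A$ is a summand of $R$, we have $\grade(I,R)\le\grade(I,A)$. Hence $\depth R\le e$.

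Choose a finitely generated $I\subseteq\m$ with $\grade(I,A)=e$. Choose a finite sequence $\z$ in $\n$ such that $(\z)$ contains $I$ and the entries of $\partial$. Put $g=\grade((\z),R)$, so that $g\le\depth R$. The entries of $\partial$ kill the cohomology of $K^\bullet(\z;R)$, and this cohomology starts in degree $g$. Therefore
\[
H^{a+g}\bigl(P\otimes_RK^\bullet(\z;R)\bigr)
=\ker\bigl(\partial\otimes H^g(K^\bullet(\z;R))\bigr)
=P^a\otimes_RH^g(K^\bullet(\z;R))\ne0.
\]
On the other hand, adjunction gives
\[
W\otimes_RK^\bullet(\z;R)\simeq\RHom_R(K(\z;R),W)\simeq\RHom_A(K(\z;R),A).
\]
The cohomology of $K(\z;R)$ lies in degrees $\le0$ and is killed by $I$. By \eqref{ext}, the last complex lies in $D^{\ge e}$. By the bound on the cone of $P\to W$, so does $P\otimes_RK^\bullet(\z;R)$. Thus $a+g\ge e$, and
\[
0\ge a\ge e-g\ge e-\depth R\ge0.
\]
This proves both assertions.

It follows that $\ker\partial=H^0(P)\neq0$. Since $R$ is a domain, $\partial$ satisfies the hypothesis of Lemma~\ref{gruson}.

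\emph{Step 3: ascent.} Put $K_t=K(\x^t;A)$. This is a bounded complex of finite free modules, so $W\otimes_AK_t\simeq\RHom_A(R,K_t)$, naturally in $t$. Consider the spectral sequence
\[
\Ext^p_A(R,H_j(\x^t;A))\Longrightarrow H^{p-j}(W\otimes_AK_t).
\]
In a negative total degree only finitely many terms occur. They all have $j>0$, so they are pro-zero. The cone of $P\otimes_AK_t\to W\otimes_AK_t$ lies in $D^{\ge1}$. Hence
\begin{equation}\label{prozero}
\bigl(H^{-j}(P\otimes_AK_t)\bigr)_t\ \text{ is pro-zero for every }j>0.
\end{equation}

We show by descending induction on $j>0$ that $(H_j(\x^t;R))_t$ is pro-zero. This is trivial for $j>n$. For the inductive step, use the bounded spectral sequence
\[
E_2^{p,q}=H^p\bigl(P\otimes_RH_{-q}(\x^t;R)\bigr)\Longrightarrow H^{p+q}(P\otimes_AK_t).
\]
By Step 2 it vanishes for $p<0$, so $E_\infty^{0,-j}\subseteq E_2^{0,-j}$. The quotient has a finite filtration by subquotients of the terms $E_2^{r,-j-r+1}$ with $r\ge2$, and these are pro-zero by induction. The system $E_\infty^{0,-j}$ is pro-zero by \eqref{prozero}. Hence
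\[
E_2^{0,-j}=\ker\bigl(\partial\otimes H_j(\x^t;R)\bigr)
\]
is pro-zero. Lemma~\ref{gruson} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The hypotheses are preserved by localizing at any multiplicative subset of $A$.

(1) We may assume that $A$ is local with maximal ideal $\p$ and that $e=\depth A$ is finite. By Lemmas~\ref{fibre} and~\ref{etale} and faithful flatness, we may replace $A$ by its henselization $A^h$ and $R$ by $R\otimes_AA^h$. Then $R$ is a finite product of local rings $R\epsilon_j$, where the $\epsilon_j$ are idempotents. Let $\rho$ be the retraction. Since $\sum\rho(\epsilon_j)=1$, some $\rho(\epsilon_j)$ is a unit, and then $\rho(\epsilon_j)^{-1}\rho$ is a retraction of $A\to R\epsilon_j$. So we may assume that $R$ is local.

By Proposition~\ref{ascent}, $\x$ is weakly proregular on $R$ and $\depth R=e$. By \eqref{schenzel} and \eqref{AB},
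\[
H^i_\x(R)=\varinjlim_t\Ext^i_R(R/(\x)^tR,R)=0\qquad(i>e).
\]
The module $H^i_\x(A)$ is a summand of $H^i_\x(R)$, so it vanishes too.

(2) It suffices to treat $A$ itself. Let $\x$ be a parameter sequence of length $n$, and put $g=\grade((\x),A)\le n$. Choose $0\ne\xi\in H^g_\x(A)$ and a prime $\p$ minimal over $\Ann\xi$. Then $\p\supseteq(\x)$. For each finite sequence $\z$ in $\p A_\p$ we have
\[
0\ne\xi/1\in H^0_\z\bigl(H^g_\x(A_\p)\bigr)=H^g_{\x,\z}(A_\p).
\]
Hence $\depth A_\p\le g$. Since $H^n_\x(A_\p)\ne0$, part (1) gives $n\le g$. So every parameter sequence has grade equal to its length. By \cite[Proposition 4.2]{HM}, this implies that $A$ is HMCM.
\end{proof}

\section{Two coherent counterexamples}

\begin{proof}[Proof of Theorem~\ref{B}(1)]
We use a local variant of Soublin's coherent ring with non-coherent polynomial ring \cite{So}. Let $S=k[y,z]_{(y,z)}$, and let $R$ be the ultrapower of $S$ with respect to a nonprincipal ultrafilter on the positive integers. Then $R$ is a local domain with maximal ideal $\m=(y,z)R$, and $y,z$ is a regular sequence on $R$.

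The kernel of a matrix over $S$ is free, of rank at most the number of columns. For matrices of a fixed size this is a first-order statement, so it holds over $R$. Hence $R$ is coherent and regular.

Let $a,b\in R$ be the classes of the sequences $(y^n)_n$ and $(z^n)_n$. They lie in $\m^s$ for every $s$, and $a^t,b^t$ is a regular sequence for every $t\geq1$. Put
\[
B=R[X],\qquad f=yX-z.
\]
The class of $(y^{n-1}z^{n-1})_n$ is nonzero in $B/(a,b)$ and is killed by $y$ and $z$, hence by $f$. So $a,b,f$ is not a regular sequence. We show that it is a strong parameter sequence. Its proper initial segments are regular, hence are parameter sequences \cite[Proposition 3.3]{HM}. Also $(a,b,f)\subseteq\m B\neq B$. Two conditions remain.

\emph{Weak proregularity.} Put $B_t=B/(a^t,b^t)$. The only higher Koszul homology of $a^t,b^t,f^t$ is $H_1=(0:_{B_t}f^t)$. The transition map from level $t+1$ to level $t$ is the projection $B_{t+1}\to B_t$ followed by multiplication by $f$.

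Let $h\in B_{t+1}$ be killed by $f^{t+1}$. Once $y$ is inverted, $f$ has invertible leading coefficient and so is a non-zero-divisor. Hence $y^sh=0$ for some $s$. Let $(c_n)_n$ represent a coefficient of $h$. For almost all $n$ we have $n\ge s$ and
\[
c_n\in\bigl(y^{n(t+1)},z^{n(t+1)}\bigr):_Sy^s=\bigl(y^{n(t+1)-s},z^{n(t+1)}\bigr)\subseteq(y^{nt},z^{nt}).
\]
So $h$ maps to zero in $B_t$, and the transition map is zero.

\emph{Nonvanishing of $H^3_{a,b,f}(B)_\q$ for every prime $\q\supseteq(a,b,f)$.} If $y\notin\q$, then $a,b,f$ is a regular sequence in the local ring $B_\q$, and the claim follows. If $y\in\q$, then also $z\in\q$, so $\m B\subseteq\q$. Supports are closed under specialization. It therefore suffices to find a prime $\q'$ with
\[
(a,b,f)\subseteq\q'\subseteq\m B\quad\text{and}\quad y\notin\q'.
\]
If there is none, then $y^sh\in(a,b,f)$ for some $s\ge0$ and some $h\notin\m B$. Thus $y^sh\equiv cf\pmod{\m^{s+1}B}$ for some $c\in B$. The $\m B$-adic associated graded ring of $B$ is the domain $(R/\m)[X][y,z]$. Taking initial forms, we find that $yX-z$ divides the nonzero element $y^s\bar h(X)$. Substituting $z=yX$ gives a contradiction.
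\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(2)]
Let $p$ be a prime number, and consider the valuation ring $V=\Z_{(p)}+\tau\Q[[\tau]]$. Its maximal ideal is $pV$. We have $V/\tau V=\Z_{(p)}\oplus E$, where $E\cong\Q/\Z_{(p)}$ is an ideal of square zero. Put
\[
A=\bigl(V[u,v,w]/(\tau,\,pu,\,pv,\,pw,\,u^2,\,uv)\bigr)_{(p,u,v,w)}.
\]
This ring is coherent, because polynomial rings over valuation rings are coherent \cite[\S7.3]{G1}.

Let $\pi\colon A\to\Z_{(p)}$ be the map that kills $E,u,v,w$. Since $A[1/p]=\Q$, the kernel of $\pi$ is a minimal prime. Since $E=pE$, the variables kill $E$. So $E$ is an ideal of $A$ on which $A$ acts through $\pi$.

Let $f\in A$ be a nonunit. If $\pi(f)=0$, then $H^1_f(A)$ vanishes at the prime $\ker\pi$, which contains $f$. If $\pi(f)\ne0$, then $f$ acts on $E$ surjectively and with nonzero kernel. The ideals $(0:f^t)$ then increase strictly, so $f$ is not weakly proregular. Thus $A$ has no parameter sequence of length one, and so it is HMCM.

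Inverting $w$ kills $p$. Hence the localization of $A$ at $(p,u,v)$ is $(\mathbb F_p[u,v,w]/(u^2,uv))_{(u,v)}$. This Noetherian ring has dimension one and depth zero, so it is not HMCM.
\end{proof}

\section{A definition satisfying all five requirements}

Say that a local ring satisfies $(*)$ if either it is not tame or its local cohomology is concentrated in one degree. Thus $A$ is $\Gamma$-Cohen--Macaulay exactly when every $A_\p$ satisfies $(*)$.

\begin{prop}\label{poly}
Let $\q$ be a prime of $A[X]$ lying over the prime $\p$ of $A$. Then $A[X]_\q$ satisfies $(*)$ if and only if $A_\p$ does.
\end{prop}

\begin{proof}
We may assume that $A$ is local with maximal ideal $\m=\p$. If $\q=\m A[X]$, apply Lemma~\ref{fibre}. Otherwise $\q=(\m,f)$ with $f$ monic of positive degree. The map $A[T]\to A[X]$ given by $T\mapsto f$ is finite free. So Lemma~\ref{fibre} applies to $A[T]_{(\m,T)}\to A[X]_\q$, and it suffices to compare $A$ with $B=A[T]_{(\m,T)}$.

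Since $B/TB=A$, the maximal ideal of $B$ is the radical of a finitely generated ideal if and only if $\m$ is. If neither is, both rings satisfy $(*)$. Otherwise write $\m=\sqrt{(\x)}$. Then
\begin{align*}
H_j(\x^t,T^t;B)&\cong H_j(\x^t;A)\otimes_AA[T]/(T^t),\\
H^{i+1}_{\x,T}(B)&\cong H^i_\x(A)\otimes_A\bigl(A[T,T^{-1}]/A[T]\bigr).
\end{align*}
Indeed, these formulas hold over $A[T]$, and localization at $(\m,T)$ does not change modules that are $T$-power torsion.

In the first formula, the transition maps are those of $H_j(\x^t;A)$ tensored with surjections of nonzero free modules. So $\x,T$ is weakly proregular on $B$ if and only if $\x$ is weakly proregular on $A$. Hence $B$ is tame if and only if $A$ is, and the second formula finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
A Noetherian local ring is tame, and its first and last nonzero local cohomology modules occur in degrees $\depth A$ and $\dim A$. This gives (G1).

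If $(A,\m)$ is tame with $\m=\sqrt{(\x)}$, then $\depth A=\grade((\x),A)$, so $H^i_\x(A)=0$ for $i<\depth A$. Together with Theorem~\ref{A}(1), this gives (G2) and (G3).

Proposition~\ref{poly} gives (H1), and (H2) holds by definition.

A smooth algebra is locally \'etale over a polynomial ring, so smooth ascent follows from (H1) and Lemma~\ref{fibre}. Finally, let $A\to B$ be faithfully flat and let $\p\in\Spec A$. Choose $\q$ minimal among the primes of $B$ lying over $\p$. Lemma~\ref{fibre} applies to $A_\p\to B_\q$, which proves descent.
\end{proof}

\begin{rem}
In a $\Gamma$-Cohen--Macaulay ring, the higher Koszul homology of a parameter sequence vanishes at every prime minimal over the sequence. This is the part of the Hamilton--Marley condition that is retained.

\v Cech cohomology vanishes above the Krull dimension \cite[Proposition 2.4]{HM}. The class therefore contains all rings with $\depth A_\p=\dim A_\p$ for every $\p$, and all cohomologically CM rings in the sense of \cite{A2}. By \cite{A2}, it thus contains the absolute integral closures of excellent domains of characteristic $p$.
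\end{rem}

\section{Invariant rings without the finiteness hypothesis}

The idea is to make every module of relations free by passing to its frame bundle. The prototype is the split inclusion $\Q[\Delta_1,\Delta_2,\Delta_3]\subset\Q[X_{2\times3}]$ of the ring generated by the maximal minors of a generic $2\times3$ matrix, whose effect on local cohomology was pointed out by Hochster (see \cite{Ho}).

We use the following standard fact \cite[\S12]{Ma}. Suppose that a domain $B$ is the intersection of a family of discrete valuation rings of $\Frac B$, and that each nonzero element is a unit in all but finitely many of them. Then $B$ is a Krull domain, and its localization at any height one prime belongs to the family.

Call an inclusion $A\subseteq B$ of Krull domains \emph{admissible} if every height one prime of $B$ contracts to a prime of height at most one. Composites of admissible inclusions are admissible.

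\begin{lem}\label{persist}
Let $A\subseteq B$ be admissible, and let $\lambda$ be a matrix over $A$ whose kernel is free with basis $e$. Then $e$ is also a basis of the kernel of $\lambda$ over $B$.
\end{lem}

\begin{proof}
Let $\q$ be a prime of $B$ of height at most one. Then $A_{\q\cap A}$ is a field or a discrete valuation ring, so $B_\q$ is flat over $A$. Hence $e$ is a basis of the kernel over $B_\q$. The coordinates with respect to $e$ of a kernel vector over $B$ therefore lie in $\bigcap_\q B_\q=B$.
\end{proof}

\begin{prop}\label{step}
For every Krull domain $A\supseteq\Q$ there is an admissible inclusion of Krull domains $A\subseteq A'$ with the following properties.
\begin{enumerate}
\item Every matrix with entries in $A$ has a finite free kernel over $A'$.
\item There is an $A$-linear retraction $A'\to A$.
\item The fixed ring of $\Aut_A(A')$ is $A$.
\item Every automorphism of $A$ extends to an automorphism of $A'$.
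\end{enumerate}
\end{prop}

\begin{proof}
Let $F=\Frac A$, and let $\p$ range over the height one primes of $A$. Let $\Lambda$ be the set of all finite matrices over $A$. For $\lambda\in\Lambda$, let $M_\lambda$ be its kernel and $r_\lambda$ the rank of $M_\lambda$.

Let $C$ be $F$ or one of the rings $A_\p$. Then each $M_\lambda\otimes_AC$ is free. Let $T_C$ be the universal $C$-algebra equipped with an ordered basis $e_\lambda$ of $M_\lambda\otimes_AT_C$ for every $\lambda$. A choice of bases over $C$ gives an isomorphism
\begin{equation}\label{triv}
T_C\cong C\otimes_\Q H,\qquad H=\bigotimes_{\lambda\in\Lambda}\Q[\GL_{r_\lambda}].
\end{equation}
Thus $T_C$ is a localization of a polynomial ring over $C$, and in particular it is a unique factorization domain. Write $T=T_F$ and $T_\p=T_{A_\p}\subseteq T$, and define
\[
A'=T\cap\bigcap_\p T_\p.
\]

A uniformizer of $A_\p$ is a prime element of $T_\p$. Let $v_\p$ be the corresponding valuation of $\Frac T$. Then $T_\p=\{h\in T:v_\p(h)\ge0\}$.

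For each $\lambda$, fix an $F$-basis of $M_\lambda\otimes_AF$ consisting of vectors in $M_\lambda$. It is an $A_\p$-basis of $M_\lambda\otimes_AA_\p$ whenever one of its maximal minors lies outside $\p$, and so for all but finitely many $\p$. A nonzero $h\in T$ involves only finitely many $\lambda$ and finitely many coefficients in $F$. Hence $v_\p(h)=0$ for all but finitely many $\p$. In particular $ah\in A'$ for some nonzero $a\in A$, so $\Frac A'=\Frac T$.

The fact recalled above now applies to the family consisting of the $v_\p$ and the valuations defined by the prime elements of $T$. So $A'$ is a Krull domain, and each of its height one primes contracts to some $\p$ or to zero. Thus $A\subseteq A'$ is admissible.

(1) The vectors of $e_\lambda$ have entries in every $T_C$, hence in $A'$. Since $T_C$ is flat over $A$, they form a basis of the kernel of $\lambda$ over $T_C$. Intersecting over $C$, we see that they form a basis of the kernel over $A'$.

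(2) The groups $\GL_r$ are linearly reductive over $\Q$. Their Reynolds operators give a linear form $\mu\colon H\to\Q$ with $\mu(1)=1$. After any extension of scalars, $\mu$ is invariant under left and right translations. Using \eqref{triv}, put $\rho=1\otimes\mu\colon T\to F$. A change of the chosen bases alters \eqref{triv} by a translation, so $\rho$ does not depend on the choice. Choosing bases over $A_\p$ shows that $\rho(T_\p)\subseteq A_\p$. Hence $\rho(A')\subseteq A$.

(3) The group $\prod_\lambda\GL_{r_\lambda}(\Q)$ acts compatibly on all the $T_C$ by changing the universal bases. So it acts on $A'$. Its fixed ring in $T$ is $F$, because $\GL_r(\Q)$ is Zariski dense in $\GL_r$ over $F$. Finally, $F\cap A'=A$.

(4) The definition of $A'$ involves no choices. An automorphism of $A$ permutes $\Lambda$ and the primes $\p$, and it extends by transport of structure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
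Put $A_0=A$, $A_{n+1}=A_n'$ and $R=\bigcup_nA_n$. A matrix over $R$ has entries in some $A_n$, so its kernel over $A_{n+1}$ has a finite basis. By Lemma~\ref{persist}, this remains a basis over every later $A_m$, and hence over $R$. So every finitely generated ideal of $R$ has a finite free resolution of length at most one. Thus $R$ is coherent and regular, of weak global dimension at most $2$.

The composite retractions $A_n\to A$ are compatible, so they define a retraction $R\to A$.

Let $G=\Aut_A(R)$. An element of $R\setminus A$ lies in $A_{n+1}\setminus A_n$ for some $n$. By Proposition~\ref{step}(3), it is moved by an $A_n$-automorphism of $A_{n+1}$. By Proposition~\ref{step}(4), this automorphism extends to $R$. Hence $R^G=A$.
\end{proof}

\begin{cor}\label{consequences}
\leavevmode
\begin{enumerate}
\item No notion satisfying \textup{(G1)} satisfies \textup{(G3)} with the finiteness hypothesis removed.
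\item There is a coherent regular domain that is not a filtered colimit of Noetherian regular rings.
\item A $\Q$-algebra is a pure subring of a coherent regular domain if and only if it is an integrally closed domain.
\end{enumerate}
\end{cor}

\begin{proof}
Let $A$ be a finitely generated normal $\Q$-domain that is not CM, such as the Segre product of $\Q[x,y,z]/(x^3+y^3+z^3)$ and $\Q[s,t]$. Let $R$ be given by Theorem~\ref{D}. This proves (1).

Suppose that $R=\varinjlim R_i$ with each $R_i$ Noetherian and regular. Replacing $R_i$ by $R_i\otimes_\Z\Q$, we may assume that the $R_i$ are $\Q$-algebras. The inclusion $A\to R$ factors through some $R_i$, and $A$ is then a direct summand of $R_i$. But a direct summand of a Noetherian regular ring containing a field is CM \cite{HH2}. This contradiction proves (2).

In (3), the condition is necessary because pure subrings of integrally closed domains are integrally closed. Conversely, an integrally closed domain $A\supseteq\Q$ is the directed union of its finitely generated normal $\Q$-subalgebras $A_i$. Choose $R_i\supseteq A_i$ as in the proof of Theorem~\ref{D}. Let $R$ be the ultraproduct of the $R_i$ with respect to an ultrafilter containing all the sets $\{j:j\ge i\}$. Every matrix over the domain $R$ has a finite free kernel, so $R$ is coherent regular. There is a natural map $A\to R$. If a finite linear system over $A$ is solvable in $R$, then for some $i$ it is defined over $A_i$ and solvable in $R_i$. It is then solvable in $A_i$. So $A\to R$ is pure.
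\end{proof}

\begin{rem}
Apply Theorem~\ref{D} to $A=\Q[x,y,z]$. Then $H^3_{x,y,z}(R)\ne0$, although all local rings of $R$ have depth at most $2$. So sequences in a coherent regular ring need not be weakly proregular, and that hypothesis cannot be omitted from Theorem~\ref{A}(1).
\end{rem}

We finish by showing that Theorem~\ref{D} has no analogue in prime characteristic.

\begin{prop}\label{charp}
Let $R$ be a coherent regular domain of characteristic $p>0$. Then every excellent Noetherian pure subring $A\subseteq R$ is Cohen--Macaulay.
\end{prop}

\begin{proof}
By the acyclicity criterion \cite[Chapter 6]{No}, the acyclicity of a finite free complex depends only on the grades of its ideals of minors of the expected sizes. Frobenius preserves the radicals of these ideals. So it preserves finite free resolutions over the local rings of $R$, and therefore the Frobenius map of $R$ is flat.

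Let $T\supseteq R$ be a module-finite extension domain. It is torsion-free, hence finitely presented over $R$. So $J=\{\varphi(1):\varphi\in\Hom_R(T,R)\}$ is a nonzero finitely generated ideal. By flat base change, the corresponding ideal for the Frobenius pullback $T^{(p)}$ is $J^{[p]}$. The relative Frobenius $T^{(p)}\to T$ is a map of $R$-algebras, so $J\subseteq J^{[p]}\subseteq J^2$. Hence $J=R$, and $R\to T$ splits.

Every module-finite extension domain of $A$ maps, over $A$, to such a $T$. So $A$ is pure in its absolute integral closure $A^+$. By \cite{HH1}, every system of parameters of $A_\p$ is a regular sequence on $(A^+)_\p$. By purity it is a regular sequence on $A_\p$.
\end{proof}

\end{document}
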